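\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{Existence and Stability of Collinear Four-Vortex \\ Relative Equilibria from a Single Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menezes and Roberts counted the collinear relative equilibria of four point vortices with circulations $1,1,1,m$ and determined their linear stability, using several Gr\"obner basis computations. We give a short proof of both theorems that can be checked by hand. With the fourth vortex at the origin, the other three are the roots of a cubic satisfying a linear differential equation. Comparing coefficients leaves one quadratic equation, and the trace and determinant that govern stability are affine functions of its root.
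\end{abstract}

\section{Introduction}

A relative equilibrium of the planar $n$-vortex problem is a configuration that rotates rigidly. When the circulations are all positive, each ordering of the vortices along a line carries exactly one such configuration~\cite{oneil}, and for $n\ge3$ it is unstable~\cite{roberts}. Both statements can fail when the circulations have mixed signs.

The four-vortex problem with circulations $1,1,1,m$ shows how they fail. P\'erez-Chavela, Santoprete, and Tamayo~\cite{perez} located the critical values $m=-1$ and $m=-1/2$ by computer algebra. Menezes and Roberts~\cite{MR} then gave the full classification. There are twelve collinear solutions for $m>-1/2$, six for $-1<m\le-1/2$, and none for $m\le-1$. They also found the eigenvalue structure of every solution, including an interval $-1<m<m^*\approx-0.8564$ of linear stability. Their proof starts from a Gr\"obner basis with 26 elements and an eliminant of degree twelve. It continues with further Gr\"obner bases, Sturm's theorem, and series expansions near collisions. Kim~\cite{kim} has recently treated the case $m=1$ by hand, but we know of no computer-free proof for general~$m$.

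In this paper we reprove the counting theorem and the stability theorem of~\cite{MR} in full (Theorems 2.11 and 3.9 of the arXiv version). The range $m\le-1$ is excluded by computing the sign of the angular velocity in two ways. For $m>-1$, the solutions correspond to roots $u$ of
$$
(m+2)(m+3)(2m+1)\,u^2+(1-m)(4m+9)\,u-6(m+3)=0,
$$
and their stability is decided by a $2\times2$ matrix with trace and determinant
$$
T=5+(m-1)u,\qquad D=6+\frac{3(m+2)}{m+3}\,(m-1)u .
$$
No result of~\cite{MR} is assumed, and $m=0$ needs no separate treatment.

The methods have well-known sources. Encoding identical charges as the roots of a polynomial that solves a differential equation is due to Stieltjes; see Aref~\cite{aref-row,aref-poly} and O'Neil~\cite{oneil-min} for its use with vortices. Linearizing in the coefficients of the polynomial, rather than in its roots, is a technique of Calogero (see~\cite{BC}). The relation $\lambda^2=\mu^2-1$ in Section~3.1 comes from~\cite{roberts}. From~\cite{MR} we take the two groups of orderings, the trace--determinant viewpoint, and identity~(\ref{eq:pair}), which is used there to compute a trace. That paper also reaches a quadratic, in another variable, by machine elimination. What we add is the direct derivation of the quadratic above, the sign arguments of Section~2, and the formulas for $T$ and $D$ in terms of~$u$.

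Section~2 counts the solutions, and Section~3 determines their stability.

\section{Counting the Collinear Relative Equilibria}

\subsection{Preliminaries}

Vortices with positions $z_j\in\mathbb{C}$ and circulations $\Gamma_j$ move according to
$$
\dot z_j=i\sum_{k\ne j}\frac{\Gamma_k}{\bar z_j-\bar z_k}.
$$
Throughout, $\Gamma_1=\Gamma_2=\Gamma_3=1$ and $\Gamma_4=m\in\mathbb{R}$.

\begin{define}
Distinct real numbers $x_1,\dots,x_4$ form a {\em collinear relative equilibrium} if $z_j(t)=c+e^{i\omega t}(x_j-c)$ is a solution for some real $c$ and $\omega\ne0$, that is, if
\begin{equation}
\omega(x_j-c)=\sum_{k\ne j}\frac{\Gamma_k}{x_j-x_k},\qquad 1\le j\le4.
\label{eq:re}
\end{equation}
\end{define}

Solutions are counted up to translation, scaling, and rotation. A half-turn reverses the line, so there are twelve orderings. {\em Group~I} consists of the six with vortex~4 at an end, and {\em Group~II} of the other six. We always translate so that $x_4=0$.

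Subtracting two of the equations~(\ref{eq:re}) and dividing by $x_j-x_k$ gives
\begin{equation}
\omega=\frac{\Gamma_j+\Gamma_k}{(x_j-x_k)^2}-\sum_{l\ne j,k}\frac{\Gamma_l}{(x_j-x_l)(x_k-x_l)}.
\label{eq:pair}
\end{equation}

\begin{lemma}
There is no collinear relative equilibrium with $m\le-1$.
\label{lem:none}
\end{lemma}

\begin{proof}
Apply~(\ref{eq:pair}) to vortex~4 and an adjacent vortex. The first term is at most zero and both terms of the sum are positive, so $\omega<0$.

After a half-turn if necessary, at least two vortices lie to the right of the origin. Label the nearest of these $x_1$ and the farthest $x_2$. Applied to this pair, (\ref{eq:pair}) gives
$$
\omega>\frac{1}{x_1x_2}-\frac{1}{(x_1-x_3)(x_2-x_3)}.
$$
Either $x_1<x_3<x_2$ and the last denominator is negative, or $x_3<0$ and it exceeds $x_1x_2$. In both cases $\omega>0$, a contradiction.
\end{proof}

From now on, $m>-1$.

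\subsection{Equations for the generating polynomial}

Let
$$
p(x)=(x-x_1)(x-x_2)(x-x_3)=x^3-e_1x^2+e_2x-e_3,\qquad s=\frac{e_2}{e_3}=\frac1{x_1}+\frac1{x_2}+\frac1{x_3}.
$$
The fourth equation in~(\ref{eq:re}) reads $\omega c=s$ and only determines~$c$. The other three become $G=0$, where
$$
G_j=\omega x_j-s-\frac{m}{x_j}-\sum_{k\le3,\;k\ne j}\frac1{x_j-x_k},\qquad j=1,2,3.
$$
For any monic cubic with $e_3\ne0$ we have $(p'+sp)/x=sx^2+(3-se_1)x+se_2-2e_1$. Collecting powers of $x$ therefore gives
\begin{equation}
\tfrac12p''+(s-\omega x)p'+3\omega p+m\,\frac{p'+sp}{x}=-E_1x^2+E_2x-E_3,
\label{eq:ode}
\end{equation}
where
\begin{equation}
\begin{aligned}
E_1&=\omega e_1-(m+3)s,\\
E_2&=2\omega e_2+3(m+1)-(m+2)se_1,\\
E_3&=3\omega e_3+(2m+1)e_1-(m+1)se_2.
\end{aligned}
\label{eq:E}
\end{equation}

\begin{lemma}
If $x_1,x_2,x_3$ are distinct and nonzero, then $G=0$ if and only if $E=0$. Moreover, a monic cubic with $e_3\ne0$ and $E=0$ has three distinct roots in~$\mathbb{C}$.
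\label{lem:poly}
\end{lemma}

\begin{proof}
At a simple root, $\frac12p''(x_j)=p'(x_j)\sum_{k\le3,\,k\ne j}(x_j-x_k)^{-1}$. Setting $x=x_j$ in~(\ref{eq:ode}) thus yields
\begin{equation}
p'(x_j)\,G_j=E_1x_j^2-E_2x_j+E_3.
\label{eq:GE}
\end{equation}
This proves the first claim, since a quadratic with three roots vanishes identically. If $E=0$, then~(\ref{eq:ode}) is a homogeneous linear second-order equation for $p$ whose only finite singular point is $x=0$. A multiple root, being nonzero, would force $p\equiv0$.
\end{proof}

\subsection{Reduction to a quadratic}

Suppose that $E=0$. Then $s\ne0$, since otherwise $e_2=0$ and $E_2=3(m+1)\ne0$. By $E_1=0$, also $e_1\ne0$. Introduce the nonzero, scale-invariant quantities
$$
t=\frac{s^2}{\omega},\qquad u=\frac{e_1}{\omega e_3}.
$$
The equation $E_1=0$ and the definitions of $u$ and $s$ say that
\begin{equation}
e_1=\frac{(m+3)s}{\omega},\qquad e_3=\frac{e_1}{\omega u},\qquad e_2=se_3 .
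\label{eq:coef}
\end{equation}
Given~(\ref{eq:coef}), the equations $E_3/(\omega e_3)=0$ and $uE_2=0$ are, respectively,
\begin{equation}
(m+1)t=3+(2m+1)u,\qquad (m+3)\big((m+2)u-2\big)\,t=3(m+1)u .
\label{eq:tu}
\end{equation}
Eliminating $t$ leaves $f(u)=0$, where
\begin{align*}
f(u)&=(m+3)\big((m+2)u-2\big)\big(3+(2m+1)u\big)-3(m+1)^2u\\
&=(m+2)(m+3)(2m+1)\,u^2+(1-m)(4m+9)\,u-6(m+3).
\end{align*}
From the first expression,
$$
f(0)<0,\qquad f\Big(\frac2{m+2}\Big)<0,\qquad f\Big(\frac3{m+2}\Big)=\frac{18(m+1)}{m+2}>0 .
$$
Hence $f$ has a simple root $u_+$ with
\begin{equation}
\frac{2}{m+2}<u_+<\frac3{m+2}.
\label{eq:uplus}
\end{equation}
The coefficient of $u^2$ has the sign of $2m+1$. So the other root is a negative number $u_-$ if $m>-1/2$, is absent if $m=-1/2$, and exceeds $3/(m+2)$ if $m<-1/2$. Being simple roots, $u_+$ and $u_-$ are continuous in $m$ on $(-1,\infty)$ and $(-1/2,\infty)$, respectively.

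\begin{lemma}
Every collinear relative equilibrium has $\omega>0$, and either $u=u_+$, or $m>-1/2$ and $u=u_-$.
\label{lem:nec}
\end{lemma}

\begin{proof}
Since $2(e_2^2-3e_1e_3)=x_1^2(x_2-x_3)^2+x_2^2(x_3-x_1)^2+x_3^2(x_1-x_2)^2$, the first equation in~(\ref{eq:tu}) gives
$$
0<\frac{e_2^2-3e_1e_3}{e_3^2}=\omega(t-3u)=\omega\,\frac{3-(m+2)u}{m+1}.
$$
If $\omega<0$, then $(m+2)u>3$, and the second equation in~(\ref{eq:tu}) gives $t>0$. This contradicts $t=s^2/\omega$. Hence $\omega>0$ and $u<3/(m+2)$.
\end{proof}

After a scaling and possibly a half-turn, each class of solutions therefore has exactly one representative with $x_4=0$, $\omega=1$, and $s>0$. We use this normalization from here on.

\begin{lemma}
Each of $u_+$ and $u_-$ determines exactly one normalized cubic $p$ with $E=0$. For $u_+$ it has three distinct positive roots. For $u_-$ it has two distinct positive roots and one negative root.
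\label{lem:suff}
\end{lemma}

\begin{proof}
For $u=u_\pm$, the system~(\ref{eq:tu}) has a unique solution $t$. It is positive because $u$ and $(m+2)u-2$ have the same sign. Then $s=\sqrt t$ and~(\ref{eq:coef}) determine a real cubic with $E=0$, depending continuously on~$m$, for which $e_3$ has the sign of~$u$.

By Lemma~\ref{lem:poly}, the roots of this cubic never collide and never vanish. Since nonreal roots come in conjugate pairs, the numbers of positive and of negative roots do not depend on~$m$. At $m=0$, solving $E_1=E_2=E_3=0$ in turn gives
$$
p(x)=(x-s)^3-\tfrac32(x-s),
$$
with roots $s$ and $s\pm\sqrt{3/2}$. Two of these are positive, and the third has the sign of $e_3$, which is the sign of~$u$.
\end{proof}

\begin{theorem}
For circulations $1,1,1,m$, the collinear relative equilibria are as follows.
\begin{itemize}
\item[{\bf (i)}] For $m>-1/2$ there are exactly twelve, one in each ordering.
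\item[{\bf (ii)}] For $-1<m\le-1/2$ there are exactly six, one in each ordering of Group~I.
\item[{\bf (iii)}] For $m\le-1$ there are none.
\end{itemize}
\label{thm:count}
\end{theorem}

\begin{proof}
Part (iii) is Lemma~\ref{lem:none}. For $m>-1$, Lemmas~\ref{lem:poly}--\ref{lem:suff} show that the normalized solutions are precisely the labelings of the roots of the cubics belonging to $u_+$ and, if $m>-1/2$, to~$u_-$. The six labelings for $u_+$ realize each ordering of Group~I once, and the six for $u_-$ realize each ordering of Group~II once.
\end{proof}

\section{Linear Stability}

\subsection{Background}

Pass to the frame rotating about $c$ and perturb $x_j$ to $x_j+\xi_j+i\eta_j$. The linearized equations for $(\xi,\eta)$ have the matrix
$$
B=\begin{bmatrix}0&I-A\\-I-A&0\end{bmatrix},\qquad\text{where}\quad
(A\xi)_j=\sum_{k\ne j}\Gamma_k\,\frac{\xi_j-\xi_k}{(x_j-x_k)^2}.
$$
Because $\omega=1$, the eigenvalues of $B$ are the {\em normalized} eigenvalues of~\cite{MR}, that is, the eigenvalues divided by the angular velocity. We have
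$$
B^2=\operatorname{diag}(A^2-I,\,A^2-I),\qquad \det(\lambda I-B)=\det\big((\lambda^2+1)I-A^2\big),
$$
so each eigenvalue $\mu$ of $A$ contributes the pair $\lambda=\pm\sqrt{\mu^2-1}$.

The vectors $\mathbf 1=(1,1,1,1)$ and $(x_j-c)_j$ are eigenvectors of $A$ with eigenvalues $0$ and $1$, the latter by~(\ref{eq:re}). They produce the {\em trivial} eigenvalues $\pm i,0,0$ of~$B$. The remaining eigenvalues $\mu_1,\mu_2$ of $A$ produce the four {\em nontrivial} ones.

\begin{define}
A solution is {\em unstable} if $B$ has an eigenvalue off the imaginary axis. It is {\em spectrally stable} if the nontrivial eigenvalues are nonzero and purely imaginary. It is {\em linearly stable} if, in addition, all nonzero eigenvalues of $B$ are semisimple.
\end{define}

The last condition says that $B$ is diagonalizable on the invariant complement of the plane carrying the two zero eigenvalues, which is the definition in~\cite{MR,roberts}.

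\subsection{The trace and the determinant}

Put $w=(m-1)u$. Multiplying $f(u)=0$ by $(m-1)^2$ gives
\begin{equation}
g(w):=(m+2)(m+3)(2m+1)\,w^2-(m-1)^2\big((4m+9)w+6(m+3)\big)=0.
\label{eq:g}
\end{equation}

\begin{lemma}
The numbers $\mu_1,\mu_2$ are the roots of $\mu^2-T\mu+D$, where
\begin{equation}
T=5+w,\qquad D=6+\frac{3(m+2)}{m+3}\,w .
\label{eq:TD}
\end{equation}
If $\mu_1=\mu_2$, this eigenvalue of $A$ is not semisimple.
\label{lem:TD}
\end{lemma}

\begin{proof}
The function $G_j$ is the $j$th equation of~(\ref{eq:re}) minus the fourth. Its Jacobian matrix is therefore $I+\bar A$, where $\bar A$ is the map induced by $A$ on $\mathbb{R}^4/\langle\mathbf 1\rangle$. Differentiating $p(x_j)=0$ gives
$$
p'(x_j)\,dx_j=x_j^2\,de_1-x_j\,de_2+de_3 .
$$
Comparison with~(\ref{eq:GE}) shows that the local change of coordinates $(x_1,x_2,x_3)\mapsto(e_1,e_2,e_3)$ carries the vector field $G$ to the vector field~$E$. At a zero their Jacobians are similar, so $\bar A$ is similar to $N=\partial E/\partial e-I$.

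For a variation $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of $e$, let $\gamma=(\alpha_2-s\alpha_3)/e_3$ be the resulting variation of~$s$. By~(\ref{eq:E}),
$$
N\alpha=\begin{bmatrix}
-(m+3)\gamma\\
\alpha_2-(m+2)(s\alpha_1+e_1\gamma)\\
2\alpha_3+(2m+1)\alpha_1-(m+1)(s\alpha_2+e_2\gamma)
\end{bmatrix}.
$$
Since $e_1=(m+3)s$, the linear form $\ell(\alpha)=\alpha_2-(m+2)s\alpha_1$ satisfies $\ell\circ N=\ell$. This accounts for the eigenvalue~$1$, and $\mu_1,\mu_2$ are the eigenvalues of $N$ on the plane $\ell=0$.

On this plane $\alpha_2=(m+2)s\alpha_1$ and $s\alpha_3=\alpha_2-e_3\gamma$, so $(\alpha_1,\gamma)$ are coordinates, and
\begin{align*}
(N\alpha)_2&=-(m+2)e_1\gamma,\\
s\,(N\alpha)_3&=s\big(4m+5-(m+1)(m+2)t\big)\alpha_1-e_3\big(2+(m+1)t\big)\gamma .
\end{align*}
The $\gamma$-coordinate of $N\alpha$ is the difference of these two lines divided by $e_3$. As $e_1/e_3=u$ and $s/e_3=u/(m+3)$, the restriction of $N$ has the matrix
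$$
\begin{bmatrix}0&-(m+3)\\ D/(m+3)&T\end{bmatrix},\qquad
\begin{aligned}
T&=2+(m+1)t-(m+2)u,\\
D&=u\big((m+1)(m+2)t-4m-5\big).
\end{aligned}
$$
This matrix is never scalar, which proves the last claim. Substituting $(m+1)t=3+(2m+1)u$ gives $T=5+w$ and $D=(m+2)(2m+1)u^2-w$. Finally, $f(u)=0$ says that $(m+2)(2m+1)u^2=6+(4m+9)w/(m+3)$, and~(\ref{eq:TD}) follows.
\end{proof}

\subsection{Bifurcations and eigenvalue structure}

Along each group, $w$ is a continuous function of~$m$. At $m=1$ we have $w=0$, so $\{\mu_1,\mu_2\}=\{2,3\}$ for both groups.

\begin{lemma}
Every solution has $T>1$ and $D>T-1$. Hence, if $\mu_1$ and $\mu_2$ are real, they lie both in $(0,1)$ or both in $(1,\infty)$.
\label{lem:side}
\end{lemma}

\begin{proof}
Let $w_1=-2(m+3)/(2m+3)$, and note that $-4<w_1<0$. Then
$$
(2m+3)^2g(w_1)=4(m+3)\big[(m+2)(m+3)^2(2m+1)-m(m-1)^2(2m+3)\big]=72(m+3)(m+1)^3 .
$$
This is nonzero, so $w$ never equals $w_1$. Since $w>w_1$ at $m=1$, we have $w>w_1$ throughout. Thus $\mu_1+\mu_2=T>1$ and
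$$
(1-\mu_1)(1-\mu_2)=1-T+D=\frac{2m+3}{m+3}\,(w-w_1)>0 .
$$
In particular $\mu_1\mu_2=D>0$, and the last statement follows.
\end{proof}

For Group~I with $m<1$, this lemma and~(\ref{eq:uplus}) give $-4<w<2(m-1)/(m+2)$. Hence $w\to-4$ and
\begin{equation}
(T,D)\to(1,0)\quad\text{as } m\to-1^+ .
\label{eq:lim}
\end{equation}

It remains to decide when $\mu_1,\mu_2$ are real. The answer involves the polynomial
$$
\Psi(m)=64m^6+320m^5+96m^4-220m^3+505m^2+522m+9
$$
found in~\cite{MR}. By Descartes' rule, $\Psi$ has at most four negative roots. It is positive near $-\infty$, and its values at $-2,-1,-\frac12,0$ are $-1863,\,52,\,-\frac{405}4,\,9$. So it has exactly two roots in $(-1,0]$, namely $m^*\in(-1,-\frac12)$ and $m_c\in(-\frac12,0)$. Their approximate values, $-0.8564$ and $-0.0175$, play no role below.

\begin{lemma}
For Group~II, $T^2-4D>0$. For Group~I, $T^2-4D$ is negative on $(m^*,m_c)$, zero at $m^*$ and $m_c$, and positive elsewhere.
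\label{lem:disc}
\end{lemma}

\begin{proof}
By~(\ref{eq:TD}),
$$
h(w):=(m+3)(T^2-4D)=3(w+1)^2+m(w-1)^2 .
$$
This is positive when $m>0$. It is also positive for Group~II when $m\le0$, since then $w>0$ and so $|w-1|<w+1$.

Now consider Group~I. The quadratic terms cancel in
$$
(m+2)(2m+1)\,h(w)-g(w)=aw+b,\qquad a=3(m^2+4m+7),\quad b=(m+3)(8m^2-7m+8).
$$
If $h(w)=0$, then $aw=-b$ by~(\ref{eq:g}), and therefore
\begin{align*}
0=a^2h(w)&=3(b-a)^2+m(b+a)^2\\
&=3(8m^3+14m^2-25m+3)^2+m(8m^3+20m^2-m+45)^2=(m+3)\Psi(m).
\end{align*}
So $h(w)$ can vanish only at $m^*$ and $m_c$. It is positive near $m=-1$ by~(\ref{eq:lim}), and positive for $m>0$. At $m=-1/2$ we have $u_+=10/7$, $w=-15/7$, and $h(w)=-50/49<0$. Continuity finishes the proof.
\end{proof}

\begin{theorem}
The collinear relative equilibria with circulations $1,1,1,m$ have the following stability types and nontrivial normalized eigenvalues.
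\begin{itemize}
\item[{\bf (i)}] Group~I is linearly stable for $-1<m<m^*$, spectrally but not linearly stable at $m=m^*$, and unstable for $m>m^*$.
\item[{\bf (ii)}] The Group~I eigenvalues form a complex quadruple $\pm\alpha\pm i\beta$ with $\alpha\beta\ne0$ for $m^*<m<m_c$, a double real pair at $m=m_c$, and two distinct real pairs for $m>m_c$. They tend to $0,0,\pm i$ as $m\to-1^+$, and to $\pm2\sqrt6,\pm2\sqrt2$ as $m\to\infty$.
\item[{\bf (iii)}] Group~II is unstable for all $m>-1/2$, with two real pairs $\pm\lambda_1,\pm\lambda_2$, where $\lambda_1>\lambda_2>0$. As $m\to-1/2^+$, $\lambda_1\to\infty$ and $\lambda_2\to2\sqrt{14}/5$. As $m\to\infty$, $\lambda_1\to2\sqrt2$ and $\lambda_2\to0$.
\end{itemize}
\label{thm:stab}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:disc}, the eigenvalues $\mu_1,\mu_2$ are real on $(-1,m^*]$ and $[m_c,\infty)$ for Group~I, and on $(-1/2,\infty)$ for Group~II. Order them there so that $\mu_1\ge\mu_2$; equality holds only for Group~I at $m^*$ and~$m_c$. By Lemma~\ref{lem:side} and continuity, on each of these three intervals both stay in $(0,1)$ or both stay in $(1,\infty)$.

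The last two intervals contain $m=1$, where $(\mu_1,\mu_2)=(3,2)$. So $\mu_1,\mu_2>1$ on them, which gives the nonzero real pairs in (ii) and (iii).

On the first interval, $(\mu_1,\mu_2)\to(1,0)$ as $m\to-1^+$ by~(\ref{eq:lim}). So $\mu_1,\mu_2\in(0,1)$ on it, the solution is spectrally stable, and the eigenvalues tend to $0,0,\pm i$. For $m<m^*$, the six nonzero eigenvalues $\pm i$ and $\pm i(1-\mu_j^2)^{1/2}$ of $B$ are distinct, which gives linear stability. At $m=m^*$, Lemma~\ref{lem:TD} shows that $A$ has a nontrivial Jordan block at $\mu_1\in(0,1)$. Then $B^2$ has one at $\mu_1^2-1\ne0$, so the solution is not linearly stable.

For Group~I with $m^*<m<m_c$, the $\mu_j$ are nonreal with real part $T/2>0$. Hence $\mu_j^2-1$ is nonreal, and we obtain the complex quadruple.

Only the remaining limits are left. As $m\to\infty$, the quadratic $g/m^3$ tends to $2(w-3)(w+1)$, and $w$ has the sign of $u$ for $m>1$. For Group~I, therefore, $w\to3$, $(T,D)\to(8,15)$, and $(\mu_1,\mu_2)\to(5,3)$. For Group~II, $w\to-1$, $(T,D)\to(4,3)$, and $(\mu_1,\mu_2)\to(3,1)$.

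As $m\to-1/2^+$, the product $u_+u_-=-6/((m+2)(2m+1))$ tends to $-\infty$ while $u_+$ stays bounded. So $w\to+\infty$ for Group~II. Then $T\to\infty$ and $D/T\to9/5$, whence $\mu_1\to\infty$ and $\mu_2\to9/5$. In each case $\lambda_j=\sqrt{\mu_j^2-1}$ gives the stated values.
\end{proof}

\section{Conclusion}

In the coefficients of the generating polynomial, the equilibrium equations are triangular apart from the single quantity~$s$. This is why one quadratic determines both the solutions and their eigenvalues. It also explains the bifurcations: Group~II disappears at $m=-1/2$ because the leading coefficient of $f$ vanishes, and $\Psi$ arises from the condition that the quadratics $g$ and $h$ share a root.

\end{document}
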